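# Optimal dimension and one-sample prediction of relaxation in moiré superlattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Neural networks reproduce the relaxation of twisted transition metal dichalcogenide (TMD) bilayers from few examples, which suggests that the relaxed fields form a low-dimensional family. We prove this for the continuum model and determine the dimension. Consider symmetric states of parallel homobilayers, with tolerance $\epsilon$ in both field and energy. At marginal twist, the number of linear components needed on $[\theta_{\min},\theta_{\max}]$ is of exact order $\log(1/\epsilon)\log(\theta_{\max}/\theta_{\min})$, saturating at $\log^2(1/\epsilon)$. Over all twist angles it is $\log^2(1/\epsilon)$, up to a factor $(\log\log(1/\epsilon))^2$. The lower bounds apply to every network with a linear output layer. An explicit nonlinear predictor needs only one sample: a cell relaxed at $\theta_*$ gives the structure at every smaller angle with excess energy $O(e^{-c/\theta_*})$. For antiparallel stacking and heterobilayers, $n$ suitably chosen samples give error $O(e^{-cn})$ on any compact range of angles. Uniqueness of the relaxed state is never assumed.

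## 1. Introduction

In physics a training example is often the output of a long simulation. Two questions then decide whether a learned model is useful: how many examples it needs, and how large it must be. Validation tests answer them for the sampled inputs and for the accuracy that was reached. They cannot show what happens outside that range, or whether a smaller model exists.

Twisted van der Waals crystals are a natural case to study. They reconstruct into domains separated by narrow walls, which meet at nodes [2–4]. Belonovskii et al. [1] trained networks on 200 angles between $0.01^\circ$ and $2^\circ$, on a $39\times39$ grid. Their best model, a direct generator, reached a mean squared error of $3.86\times10^{-7}$ with 160 samples and $7\times10^{-4}$ with four. Two principal components carried over 98% of the variance, and the authors concluded that relaxation is low-dimensional.

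Other fast predictors exist. Perturbative and closed-form solutions describe weak and moderate reconstruction [5, 6, 8], and the power series has a finite radius of convergence [6]. At marginal twist, the closest work is that of De Beule et al. [7], who match a Fourier ansatz to the slope of an isolated wall and test it against simulations. Learned interatomic potentials reach a million atoms [9], and a rigorous atomistic limit is known in one dimension [10]. To our knowledge, none of these approaches bounds the error or the necessary size of a predictor for strongly reconstructed two-dimensional patterns.

Here we give such bounds, uniformly as the angle tends to zero. The main difficulty is that the energy is nonconvex and the elastic system has no maximum principle, so a unique smooth branch of solutions cannot be presumed.

Our measure of size is a Kolmogorov width. Widths have been studied for linear singularly perturbed equations [11] and for band structures [13]. Rank bounds of the form "logarithm of accuracy times logarithm of range" are known for Cauchy and exponential kernels [14, 15]. We also borrow several techniques: geometric polynomial meshes [12], slicing for vector phase-field energies [16], hole filling [17], the parameter trick for analyticity [18], and finite-dimensional reduction [19].

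## 2. Continuum Model of Twisted Bilayers

We use the model of [2] in the form given in [1]. The moiré-periodic displacements $\mathbf u^t,\mathbf u^b$ minimize

$$
\int\big[e(\mathbf u^t)+e(\mathbf u^b)+W(\mathbf r_0)\big]\,d^2r,\qquad
\mathbf r_0=\delta\,\mathbf r+\theta\,\hat z\times\mathbf r+\mathbf u^t-\mathbf u^b, \tag{1}
$$

where

- $e(\mathbf u)=\frac{\lambda+\mu}{2}(\operatorname{div}\mathbf u)^2+\frac\mu2[(u_{xx}-u_{yy})^2+4u_{xy}^2]$, with $\mu>0$ and $\lambda+\mu\ge0$ in each layer;
- $W$ is the adhesion energy, a trigonometric polynomial;
- $\delta$ is the lattice mismatch and $\theta$ is the twist angle.

For a parallel (P) homobilayer, $\delta=0$ and the adhesion energy of [1] is

$$
W=\alpha_1\Gamma-\alpha_2\Gamma^2,\qquad \Gamma=\sum_{n=1}^3\cos(\mathbf G_n\cdot\mathbf r_0).
$$

In terms of the tabulated amplitudes $w_1,w_2$, decay length $\rho$ and stiffness $\varepsilon_{\rm st}$, we have $\alpha_1=w_1+w_2$ and $\alpha_2=(w_1\sqrt{G^2+\rho^{-2}}+w_2G)^2/4\varepsilon_{\rm st}$. Define

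$$
A=\alpha_1+3\alpha_2,\qquad \beta=\frac{\alpha_2}{A},\qquad \kappa=\frac{\lambda+\mu}{\mu},\qquad L=\frac1\theta\sqrt{\frac{2A}{\mu}} .
$$

Up to a constant, $L$ is the moiré period divided by the wall width. We assume $A>0$ and $0\le\beta<1/5$. Substituting the parameters of [1] shows that all five materials considered there qualify:

| | MoS₂ | WS₂ | MoSe₂ | WSe₂ | MoTe₂ |
|---|---|---|---|---|---|
| lattice constant, nm | 0.316 | 0.315 | 0.329 | 0.328 | 0.352 |
| $\beta$ | 0.12 | 0.13 | 0.13 | 0.11 | 0.01 |

The sum $\mathbf u^t+\mathbf u^b$ decouples, and we set it to zero. Introduce

$$
y=(s,t)=G\sqrt{2A/\mu}\;\mathbf r,\qquad v=(a,b)=-G\,\hat z\times\mathbf r_0=y/L-G\,\hat z\times(\mathbf u^t-\mathbf u^b).
$$

The bracket in $e$ equals $|\nabla\mathbf u|^2-2\det\nabla\mathbf u$, and the determinant integrates to zero. With suitably oriented axes, and up to a positive factor and an additive constant, (1) becomes the integral of

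$$
\mathcal E(v)=\tfrac12|\nabla v|^2+\tfrac\kappa2(\operatorname{curl}v)^2+V(v),\qquad V=P-\beta P^2,
$$

$$
P=\Gamma+\tfrac32=\tfrac32+\cos b+2\cos\tfrac b2\cos\tfrac{\sqrt3a}2\in[0,\tfrac92].
$$

The zeros of $V$ are nondegenerate. One of them is $m=(a_0,b_0)=(2\pi/\sqrt3,\,2\pi/3)$.

As in [5, 7], we consider states with the symmetry of the rigid pattern. Such a state is determined, through reflections, by its values on

$$
T_L=\{0\le s\le S,\ 0\le t\le s/\sqrt3\},\qquad S=a_0L .
$$

A node lies at the origin, and a wall runs along $t=0$. The boundary conditions are

$$
b=0\ \text{ on } t=0,\qquad a=\sqrt3\,b\ \text{ on } s=\sqrt3\,t,\qquad a=a_0\ \text{ on } s=S. \tag{2}
$$

Put $E_L(v)=\int_{T_L}\mathcal E(v)$. A *minimizer* is a global minimizer of $E_L$ among $H^1$ fields satisfying (2). Minimizers exist by the direct method. Their reflected extensions solve

$$
\mathcal Lv+\nabla V(v)=0\ \text{ on }\mathbb R^2,\qquad \mathcal L=-(1+\kappa)\Delta+\kappa\nabla\operatorname{div}. \tag{3}
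$$

To describe the wall, set $P_0(b)=\frac12(2|\cos\frac b2|-1)^2\le\frac12$ and $U=P_0-\beta P_0^2$. Then

$$
P-P_0=2|\cos\tfrac b2|+2\cos\tfrac b2\cos\tfrac{\sqrt3a}2\ge0,\qquad V-U\ge(1-5\beta)(P-P_0)\ge0, \tag{4}
$$

with equality for $a=a_0$, $|b|<\pi$. Define

$$
k'=\sqrt{2U(k)},\quad k(0)=0,\qquad q(t)=(a_0,k(t)),\qquad \sigma=\int_0^{b_0}\sqrt{2U}\,db .
$$

Then $q''=\nabla V(q)$, and $\sigma$ is the energy of $q$ on the half-line. For $\beta=0$, $k=4\arctan(\tanh(\sqrt3t/4)/\sqrt3)$.

Except in Theorem 3, $c$ and $C$ denote positive constants that depend only on $\kappa$ and $\beta$. The equation for $k$ is analytic and has a simple zero at $b_0$, so for large $t$ the function $k$ is a convergent power series in a decaying exponential. Hence

$$
ce^{-Ct}\le b_0-k(t)\le Ce^{-ct}\qquad(t\ge0). \tag{5}
$$

For the same reason, $k$ and $tk'$ are holomorphic and bounded on $|\operatorname{Im}t|<c(1+|\operatorname{Re}t|)$.

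## 3. Surrogate Modeling Framework

To compare different angles, we regard $v(Lx)$ as a function of $x\in T_1$ and measure errors in the root-mean-square (RMS) norm. We call a state *$\epsilon$-relaxed* if it satisfies (2) and

$$
E_L(v)\le\min E_L+\epsilon .
$$

The tolerance is absolute, although $\min E_L$ grows linearly in $L$. For a range $I$ of values of $L$, we define two dimensions:

- $N(\epsilon,I)$ is the least dimension of a linear space that, for every $L\in I$, comes within $\epsilon$ of some $\epsilon$-relaxed state.
- $N_{\rm ex}(\epsilon,I)$ is the least dimension of a linear space that comes within $\epsilon$ of every minimizer, for every $L\in I$.

Clearly $N\le N_{\rm ex}$. We consider three kinds of predictor.

**(a) Linear decoder.** The output is $\phi_0+\sum_{i=1}^dh_i(\theta)\phi_i$, with fixed fields $\phi_i$ and arbitrary functions $h_i$. This includes principal component models and any network whose last layer is linear with $d$ inputs. Accuracy $\epsilon$ on $I$ requires $d\ge N(\epsilon,I)-1$.

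**(b) One-sample extension.** First adjust $q$ so that it satisfies (2). With $\tau=s/\sqrt3$, put

$$
\tilde q(s,t)=\chi_1(s)\big[q(t)+\chi_2(\tau-t)\,(m-q(\tau))\big].
$$

Here $\chi_1$ rises smoothly from 0 to 1 on $[2,3]$, and $\chi_2$ falls smoothly from 1 to 0 on $[0,1]$. On $T_L$, the difference $\tilde q-q$ and its gradient are $O(e^{-cs})$.

Let $v_*$ be a minimizer at $L_*\ge2$, and put $S_*=a_0L_*$. For any $L\ge L_*$, the prediction $v^\sharp$ on $T_L$ is

- $v_*$ for $s\le S_*-1$;
- $\tilde q$ for $s\ge S_*$;
- their linear interpolation in $s$ in between.

Thus the computed node is kept and the walls are lengthened.

**(c) Piecewise interpolator.** The range of angles is covered by finitely many intervals. On each one, the samples are interpolated by a polynomial in $|\theta-\theta_i|^{1/p_i}$, where $\theta_i$ is an endpoint and $p_i$ is a positive integer.

## 4. Results and Discussion

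We state the results on dimension first, then those on the number of samples. Write $\ell=\log(1/\epsilon)$.

**Theorem 1 (dimension).** *For P homobilayers and all sufficiently small $\epsilon$, the following hold.*

*(a) If $C\ell\le L_1\le\epsilon^{-3/2}$ and $2L_1\le L_2\le\infty$, then*

$$
c\,\ell\min\Big\{\ell,\log\frac{L_2}{L_1}\Big\}\le N(\epsilon,[L_1,L_2])\le C\,\ell\min\Big\{\ell,\log\frac{L_2}{L_1}\Big\}.
$$

*If also $L_1\ge C/\epsilon$, the same bounds hold for $N_{\rm ex}$.*

*(b) Over all angles, $c\,\ell^2\le N(\epsilon,(0,\infty))\le C\,\ell^2(\log\ell)^2$.*

*(c) Over all angles, $N_{\rm ex}(\epsilon,(0,\infty))\le C\,\ell^3(\log\ell)^2$.*

**Theorem 2 (one sample).** *For P homobilayers, any minimizer $v_*$ at $L_*\ge2$, and every $L\ge L_*$,*

$$
E_L(v^\sharp)\le\min E_L+Ce^{-cL_*}.
$$

*Every minimizer $v$ at $L$ satisfies $|v-v^\sharp|\le Ce^{-cs}$ on $T_L$. In particular, their RMS distance is at most $C/L$.*

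**Theorem 3 (all stackings).** *Consider (1) for any stacking and any pair of layers, with no symmetry imposed. Let $\theta$ range over a compact interval on which $\delta^2+\theta^2>0$. There are constants $c,C>0$, depending on the model and the interval, with the following property. For every large $n$, a piecewise interpolator built from at most $n$ suitably chosen global minimizers is, at every angle, uniformly within $Ce^{-cn}$ of a global minimizer.*

### Stability of a wall

Write $I_\tau(v)=\int_0^\tau(\frac12|v'|^2+V(v))\,dt$, and let $\|\cdot\|_\tau$ be the norm of $H^1(0,\tau)$.

**Lemma 1.** *(i) If the second component of $\eta$ vanishes at $0$, then*

$$
\int_0^\infty\big(|\eta'|^2+D^2V(q)\eta\cdot\eta\big)\,dt\ge c\|\eta\|_\infty^2,
$$

*where $\|\cdot\|_\infty$ denotes the $H^1(0,\infty)$ norm.*

*(ii) If $b(0)=0$ and $a(\tau)=\sqrt3\,b(\tau)$, then*

$$
I_\tau(v)\ge\sigma-Ce^{-c\tau}+c\min\{1,\|v-q\|_\tau^2,\|v+q\|_\tau^2\}.
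$$

*(iii) If $b(0)=0$ and $\tau\ge1$, then $I_\tau(v)\le\sigma+Ce^{-c\tau}+C\|v-q\|_\tau^2$.*

*Proof.* The matrix $D^2V(q)$ is diagonal, with entries $\frac32(1-2\beta P_0(k))\cos\frac k2\ge c$ and $U''(k)$.

The Dirichlet operator $-\partial_t^2+U''(k)$ has essential spectrum starting at $U''(b_0)>0$. Suppose it has a ground state $\psi>0$ with eigenvalue $\nu$. Testing against the positive solution $k'$ of $-\phi''+U''(k)\phi=0$ gives $\nu\int\psi k'=\psi'(0)k'(0)>0$. The spectrum therefore has a positive lower bound. Since $D^2V$ is bounded, (i) follows.

Let $v=q+\eta$ with $b(0)=0$ and $\tau\ge1$. We have $I_\tau(q)=\sigma-O(e^{-c\tau})$, and the first variation at $q$ is $k'(\tau)\eta_2(\tau)=O(e^{-c\tau})\|\eta\|_\tau$. Boundedness of $D^2V$ gives (iii).

For large $\tau$, the second variation on $(0,\tau)$ is uniformly coercive. To see this, use a quadratic partition of unity that switches on $[\tau/3,2\tau/3]$. Part (i) handles the left piece, $D^2V(q)\ge c$ handles the right piece, and the localization error is $O(\tau^{-2})\|\eta\|_\tau^2$. The Taylor remainder is $O(\|\eta\|_\tau^3)$. So (ii) holds in a fixed neighborhood of $q$, and by evenness of $V$ also near $-q$.

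For bounded $\tau$, (ii) follows by enlarging $C$. It remains to show that $\tau_n\to\infty$ and $\limsup I_{\tau_n}(v_n)\le\sigma$ force $\min_\pm\|v_n\mp q\|_{\tau_n}\to0$.

Fix a small $h>0$. By (4), $|b_n|$ first reaches $b_0-h$ at a time $t_n\le C_h$. After a change of sign, $b_n(t_n)=b_0-h$. Since $\frac12b'^2+U\ge|b'|\sqrt{2U}$, the interval $[0,t_n]$ carries energy at least $\sigma-Ch^2$. At most $Ch^2+o(1)$ is left for $[t_n,\tau_n]$.

On that interval $v_n$ therefore stays near a single zero of $V$, at $H^1$ distance at most $Ch+o(1)$. The value of $b_n(t_n)$ and the condition at $\tau_n$ identify this zero as $m$. In particular the sign is the same for all smaller $h$.

A subsequence now converges weakly in $H^1_{\rm loc}$ to a path from $\{b=0\}$ to $m$ with energy at most $\sigma$. Equality must hold in the inequalities just used, so $a'=0$ and $b'=\sqrt{2U(b)}$. The limit is $q$. The energies converge on bounded intervals, so the convergence is strong there. Letting $h\to0$ completes the proof. ∎

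### Localization at the node

**Lemma 2.** *Let $L\ge1$, and let $v$ be $\epsilon$-relaxed with $0\le\epsilon\le1$. For all $R\ge0$,*

$$
\|v-q\|^2_{H^1(T_L\cap\{s>R\})}\le C(e^{-cR}+\epsilon). \tag{6}
$$

*If $v$ is a minimizer, then $|v-q|\le Ce^{-cs}$ and $|v-m|\le Ce^{-ct}$ on $T_L$.*

*Proof.* Define the excess energy of a slice by $e_v(s)=\int_0^{s/\sqrt3}\mathcal E(v)\,dt-\sigma$. Lemma 1(ii) gives constants $C_0,c_0$ such that

$$
\hat e(s):=e_v(s)+C_0e^{-c_0s}\ge\tfrac12\int|\partial_sv|^2dt+c\min\{1,\|v-q\|_\tau^2,\|v+q\|_\tau^2\}, \tag{7}
$$

where $\tau=s/\sqrt3$. Since $\partial_sq=0$ and $\operatorname{curl}q=0$, Lemma 1(iii) gives, for any $w$ satisfying (2) and $s\ge2$,

$$
e_w(s)\le C\int\big(|\nabla(w-q)|^2+|w-q|^2\big)dt+Ce^{-cs}. \tag{8}
$$

Comparison with $\tilde q$ shows that $\int_0^S\hat e\,ds\le C$.

Call a slice *positive* if $\|v-q\|_\tau<1$, *negative* if $\|v+q\|_\tau<1$, and *bad* otherwise. By (7), the bad slices have total measure less than $D/2$ for some constant $D\ge1$. We also count $s=S$ as positive, since $a=a_0$ there.

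Suppose that slices $s_1<s_2\le s_1+D$ have opposite signs, with $s_1$ large. Then

$$
cs_1\le\int_0^{s_1/\sqrt3}|a(s_2,t)-a(s_1,t)|^2dt\le D\int_{T_L}|\partial_sv|^2\le C .
$$

This is impossible beyond some constant $R_0$. Stepping down from $s=S$, we conclude that there are no negative slices with $s\ge R_0$.

On a positive slice, (7) bounds the integral in (8), with $w=v$, by $C\hat e$. On a bad slice $\hat e\ge c$, so $\int|\nabla(v-q)|^2dt\le C(\hat e+1)\le C\hat e$.

For $R_0\le R\le S-D$, cut the strip $Z_R=T_L\cap\{R<s<R+D\}$ horizontally into convex pieces whose heights are bounded above and below. Positive slices fill a fixed fraction of each piece. Poincaré's inequality on each piece gives

$$
\|v-q\|^2_{H^1(Z_R)}\le C\int_R^{R+D}\hat e\,ds. \tag{9}
$$

Now compare $v$ with the field that equals $v$ for $s\le R$, equals $\tilde q$ for $s\ge R+D$, and interpolates linearly on $Z_R$. This field satisfies (2). Put $H(R)=\int_R^S\hat e\,ds$. Near-minimality, (8) and (9) yield

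$$
H(R)\le C\,[H(R)-H(R+D)]+Ce^{-cR}+\epsilon .
$$

Thus $H(R+D)\le(1-1/C)H(R)+e^{-cR}+\epsilon$, and iteration gives $H(R)\le C(e^{-cR}+\epsilon)$. Covering by strips in (9) proves (6) for $R_0\le R\le S-D$, and hence for larger $R$.

The region $s\le R_0+D$ has bounded size and bounded energy. There, Poincaré's inequality and (2) bound the $H^1$ norm. This covers the remaining values of $R$ and $L$.

For a minimizer, $\nabla v$ is bounded in $L^2$ on unit discs, and $\nabla V$ is bounded. Interior estimates for (3) make $v$ uniformly Lipschitz. Interpolating with (6) gives $|v-q|\le Ce^{-cs}$. The last bound follows from (5) and $t\le s$. ∎

*Proof of Theorem 2.* Write $X_L(v)=E_L(v)-\sigma S=\int_0^Se_v\,ds$. Take a minimizer $v$ at any $L\ge L_*$, and apply to it the cut at $S_*$ that defines $v^\sharp$. The resulting field $w$ satisfies (2) for every $L'\ge L_*$. By (6), (8) and the bound $e_v\ge-C_0e^{-c_0s}$,

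$$
X_{L'}(w)\le\int_0^{S_*-1}e_v\,ds+Ce^{-cL_*}\le\min X_L+Ce^{-cL_*}.
$$

Taking $L'=L_*$ gives $\min X_{L_*}\le\min X_L+Ce^{-cL_*}$. Applying the same inequality to $v_*$ gives $X_L(v^\sharp)\le\min X_{L_*}+Ce^{-cL_*}$. Together these prove the energy bound. By Lemma 2, both $v$ and $v^\sharp$ are within $Ce^{-cs}$ of $q$, which proves the rest. ∎

### Analyticity on all scales

We use the classical interior analyticity of elliptic systems [20] in the following form. Let $v$ be a real or complex solution of $\mathcal Lv+\nu\nabla V(v)=0$ in a unit disc, with $0\le\nu\le1$ and $|v|\le M$. Then $v$ extends holomorphically to a complex neighborhood of the center. The radius of this neighborhood and the bound on the extension depend only on $M,\kappa,\beta$.

We need radii that grow with the distance from the node and from the wall.

**Lemma 3.** *There is $\gamma\in(0,1)$ with the following property. For every $L\ge1$, every minimizer $v$ and every $(s_0,t_0)\in T_L$, the field $v$ extends holomorphically, with $|v|\le C$, to*

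$$
|s-s_0|<\gamma(1+s_0),\qquad |t-t_0|<\gamma(1+t_0).
$$

*Proof.* For bounded $s_0$ this is interior analyticity, so let $s_0$ be large.

The box $B=\{|s-s_0|<s_0/10,\ |t|<0.7s_0\}$ lies at distance at least $cs_0$ from all nodes and from all walls other than $t=0$. Lemma 2 and the reflection symmetries give $|v-q|\le Ce^{-cs_0}$ on $B$.

Choose cutoffs $\chi$ and $\zeta$ on the scale $s_0$, even in $t$ and supported in $B$. Require $\chi=1$ on $\{|s-s_0|<s_0/20,\ |t|<0.6s_0\}$, and $\zeta=1$ near $\operatorname{supp}\chi$. Then $\eta_0=\zeta(v-q)$ solves

$$
\mathcal L\eta_0+\nabla V(q+\eta_0)-\nabla V(q)=f\quad\text{on }\mathbb R^2,
$$

where $f$ vanishes on $\operatorname{supp}\chi$. Interior estimates give $\|\eta_0\|_{H^2}+\|f\|_{L^2}\le Ce^{-cs_0}$.

We work with fields whose first component is even in $t$ and whose second is odd. By Lemma 1(i) and $\kappa\ge0$, the operator $\mathcal A=\mathcal L+D^2V(q)$ is coercive on these fields. It is therefore invertible from $H^2(\mathbb R^2)$ to $L^2(\mathbb R^2)$. It does not depend on $L$ or $s_0$.

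For small real $z=(z_1,z_2)$, consider the diffeomorphism

$$
\Psi_z(s,t)=(s+z_1s_0\chi,\ t+z_2t\chi).
$$

It commutes with $t\mapsto-t$, and $f\circ\Psi_z=f$. Put $q_z=q\circ\Psi_z$, and define $\mathcal L_z$ by $\mathcal L_z(\eta\circ\Psi_z)=(\mathcal L\eta)\circ\Psi_z$.

The coefficients of $\mathcal L_z$ are rational in $z$, and $k$ is holomorphic on the region given after (5). Hence $q_z$ and $\mathcal L_z$ extend holomorphically to small complex $z$. Uniformly in $s_0$,

$$
\sup|q_z-q|+\|\mathcal L_z-\mathcal L\|_{H^2\to L^2}\le C|z| .
$$

For real $z$, the function $\eta_0\circ\Psi_z$ is a fixed point of

$$
\eta\mapsto\mathcal A^{-1}\Big[f-(\mathcal L_z-\mathcal L)\eta-\nabla V(q_z+\eta)+\nabla V(q_z)+D^2V(q)\eta\Big].
$$

Since $H^2\subset L^\infty$, this map has Lipschitz constant at most $C(|z|+r)$ on the complex $H^2$ ball of radius $r\le1$. Fix $r$ and the range of $z$ small. For large $s_0$, the map is a contraction of this ball. Its fixed point $\eta_z$ is holomorphic in $z$ and equals $\eta_0\circ\Psi_z$ for real $z$.

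Evaluating $q_z+\eta_z$ at $(s_0,t_0)$ gives a bounded holomorphic extension of $v(s_0(1+z_1),t_0(1+z_2))$. This proves the lemma for $t_0\ge1$.

For $t_0<1$, set $z_2=0$. For each complex $z_1$, the field $q+\eta_z$ is a bounded solution of (3) in the unit disc around $(s_0,t_0)$. By interior analyticity, its Taylor coefficients in $t$ obey uniform geometric bounds. They are holomorphic in $z_1$ by Cauchy's formula and elliptic regularity. Summing the Taylor series gives the required extension. ∎

### Upper bounds in Theorem 1

Choose $L_*=C\ell$ and an integer $n\approx C\ell$, so that $e^{-cL_*}$ and $2^{-n}$ are small multiples of $\epsilon$. By Lemma 2, every minimizer has RMS distance at most $CL^{-1/2}$ from the constant $m$. One basis field therefore handles all $L\ge C\epsilon^{-2}$.

*Part (a).* Cover the rest of $[L_1,L_2]$ by blocks $[L^{(j)},L^{(j+1)}]$ with ratio $1+\gamma/2$. At most $C\min\{\ell,\log(L_2/L_1)\}$ blocks are needed. On the $j$th block define, for $x=(s,t)\in T_1$,

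$$
\Phi_j(L,x)=\begin{cases}v_*(Lx),&s\le S_*/L^{(j+1)},\\ q(Lt),&\text{otherwise.}\end{cases}
$$

In the second case $Ls\ge S_*/2$. Lemma 2 thus gives $|v^\sharp(Lx)-\Phi_j(L,x)|\le Ce^{-cL_*}$ throughout $T_1$. By Theorem 2, $v^\sharp$ is $\epsilon$-relaxed.

The dividing line in $\Phi_j$ does not depend on $L$. By Lemma 3 and the analyticity of $k$, and after decreasing $\gamma$ if necessary, $\Phi_j$ is bounded and holomorphic on $|L-L^{(j)}|<\gamma L^{(j)}$. Its first $n$ Taylor coefficients in $L$ are fixed fields on $T_1$. Their span approximates $\Phi_j$ on the whole block within $C2^{-n}$.

Adding the blocks gives the upper bound in (a). If $L_1\ge C/\epsilon$, every minimizer is within $\epsilon/2$ of $q(Lt)$. The same construction with $q$ alone then bounds $N_{\rm ex}$.

*Part (b).* It remains to treat $L\le L_*$. For every minimizer, $v(Lx)$ has bounded holomorphic extensions around each $(s_0,t_0)\in T_1$, with radii

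$$
\gamma\Big(\frac1{2L_*}+s_0\Big),\qquad\gamma\Big(\frac1{2L_*}+t_0\Big). \tag{10}
$$

For $L\ge1$ this is Lemma 3. For $L<1$, comparison with the rigid state bounds $v(L\,\cdot)$ in $H^1(T_1)$. Interior estimates and analyticity for $\mathcal Lv+L^2\nabla V(v)=0$ then give (10), with a smaller $\gamma$ if necessary.

Divide $[0,a_0]$ into $O(\log L_*)$ intervals, such that an interval starting at $s$ has length at most $\frac\gamma4(s+1/2L_*)$. Use this partition in both coordinates. On each product cell that meets $T_1$, a Taylor polynomial of degree less than $n$ has error at most $C2^{-n}$.

These piecewise polynomials form a space $Z$ of dimension at most $Cn^2(\log L_*)^2$. Adding the space from (a), with $L_1=L_*$ and $L_2=\infty$, proves the upper bound in (b).

*Part (c).* On each of the $O(\ell)$ blocks above $L_*$, split $T_1$ at $s=S_*/L^{(j)}$. In the outer part, every minimizer is within $Ce^{-cL_*}$ of $q(Lt)$, which needs $n$ basis fields. The inner triangle, rescaled to $T_1$, satisfies (10) by Lemma 3, so it needs one copy of $Z$. The total dimension is at most $C\ell^3(\log\ell)^2$. ∎

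### Lower bounds in Theorem 1

We show that the dilations of the wall profile already require this many components. Put

$$
f(t)=b_0-k(t),\qquad F(z)=\int_0^\infty f(t)\,t^{z-1}dt .
$$

**Lemma 4.** *There are $K,c_1>0$ such that, for every $\Omega\ge1$, the set*

$$
\Sigma=\{\omega\in[-\Omega,\Omega]:|F(\tfrac12-i\omega)|\ge e^{-K\Omega}\}
$$

*has measure at least $2c_1\Omega$.*

*Proof.* Work on the half-disc $|z-\frac12|\le\Omega$, $\operatorname{Re}z\ge\frac12$. The upper bound in (5) and Stirling's formula give $|\Omega^{-z}F(z)|\le e^{C\Omega}$ there. At $z_0=(1+\Omega)/2$, the lower bound in (5) gives $|\Omega^{-z_0}F(z_0)|\ge e^{-C\Omega}$.

Let $\varpi$ be the harmonic measure, seen from $z_0$, of the part of the diameter that does not correspond to $\Sigma$. Subharmonicity of $\log|\Omega^{-z}F|$ gives $-C\Omega\le C\Omega-K\Omega\varpi$. Hence $\varpi\le2C/K$.

By scale invariance, the whole diameter has a fixed positive harmonic measure. For large $K$, the set $\Sigma$ carries at least half of it. The density of harmonic measure is bounded by the half-plane Poisson kernel, which is at most $2/(\pi\Omega)$. The claim follows. ∎

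Suppose that a space of dimension $d$ has the property defining $N(\epsilon,[L_1,L_2])$. Put $L_2'=\min\{L_2,\epsilon^{-7/4}\}$ and $\Lambda=\log(L_2'/L_1)$. Then

$$
\min\{\ell/4,\log(L_2/L_1)\}\le\Lambda\le2\ell .
$$

For a field on $T_1$, average its second component over $a_0/2<s<a_0$, for $0<t<\pi/3$, and extend the result by zero. Apply this map to the given space and adjoin the indicator of $(0,\pi/3)$. We obtain a space $Y\subset L^2(0,\infty)$ of dimension at most $d+1$. By (5) and (6) with $R=S/2$, for $L_1\le L\le L_2'$,

$$
\operatorname{dist}\big(L^{1/2}f(L\,\cdot),Y\big)\le C\big(\epsilon L^{1/2}+\epsilon^{1/2}+e^{-cL}\big)\le C\epsilon^{1/8}. \tag{11}
$$

Choose $\Omega=\ell/(16K)$ and $n=\lfloor\Lambda\Omega/\pi\rfloor+1$. For $0\le j<n$, let $f_j=L^{1/2}f(L\,\cdot)$ with $L=L_1e^{j\pi/\Omega}$. The Plancherel formula for the Mellin transform gives, for $\xi\in\mathbb C^n$,

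$$
\Big\|\sum_j\xi_jf_j\Big\|^2\ge\frac\Omega\pi e^{-2K\Omega}Q(\xi),\qquad
Q(\xi)=\frac1{2\Omega}\int_\Sigma\Big|\sum_j\xi_je^{ij\pi\omega/\Omega}\Big|^2d\omega .
$$

The exponentials are orthogonal on $[-\Omega,\Omega]$, so the eigenvalues of $Q$ lie in $[0,1]$. By Lemma 4, their sum is at least $c_1n$. Hence $Q(\xi)\ge\frac{c_1}2|\xi|^2$ on a subspace of dimension at least $c_1n/2$.

Suppose that $d+1<c_1n/2$. Then this subspace contains a unit vector $\xi$ for which $\sum\xi_jf_j$ is orthogonal to $Y$. By (11),

$$
c\,\epsilon^{1/16}=c\,e^{-K\Omega}\le\Big\|\sum_j\xi_jf_j\Big\|\le C\sqrt n\,\epsilon^{1/8}\le C\ell\,\epsilon^{1/8}.
$$

This is false for small $\epsilon$. Therefore $d\ge c\,\ell\Lambda$, which is the lower bound in (a). Taking $L_1=C\ell$ and $L_2=\infty$ gives the lower bound in (b). Theorem 1 is proved. ∎

### Arbitrary stacking and heterobilayers

*Proof of Theorem 3.* In the variable $x=\delta\mathbf r+\theta\hat z\times\mathbf r$, the energy per unit area is

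$$
\tfrac12\langle\mathcal K_\theta w,w\rangle+\big\langle W(x+\mathbf u^t-\mathbf u^b)\big\rangle,\qquad w=(\mathbf u^t,\mathbf u^b),
$$

on a fixed torus. The operator $\mathcal K_\theta$ has constant coefficients, is polynomial in $\theta$, and is uniformly elliptic on the interval. By translation invariance we may take $w$ to have mean zero.

Split $w=\xi+\zeta$ into Fourier modes below and above a cutoff. Since $D^2W$ is bounded, a large cutoff makes the energy uniformly convex in $\zeta$. The unique minimizer $\zeta(\xi,\theta)$ lies in $H^2$. Its Euler–Lagrange equation is an analytic map from $H^2$ to $L^2$ with invertible derivative. By the implicit function theorem, $\zeta$ is real-analytic in $(\xi,\theta)$.

The reduced energy is thus an analytic function of finitely many variables. Its minimizers lie in a fixed ball. Let $\xi(\theta)$ be the lexicographically smallest one. This function is defined by a first-order formula in restricted analytic functions, so it is bounded and globally subanalytic.

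Such a function of one variable has a convergent Puiseux expansion on each side of every point [21]. That is, for some integer $p\ge1$ and small $\tau>0$, the function $\xi(\theta_0\pm\tau^p)$ is a convergent power series in $\tau$. By compactness, finitely many of these one-sided intervals cover the range of angles.

On each of them, $w=\xi+\zeta$ is an $H^2$-valued analytic function of $\tau$ on a closed interval. Its value at $\tau=0$ is also a minimizer, by continuity. It extends to a Bernstein ellipse, so Chebyshev interpolation converges geometrically. Dividing the $n$ samples equally among the intervals and using $H^2\subset L^\infty$ proves the theorem. ∎

### Discussion

Theorem 1 gives a precise form to the low dimensionality observed in [1]. At marginal twist, the number of components scales as the number of digits of accuracy times the number of decades in angle. A fixed number of principal components can suffice only at a fixed accuracy. Nevertheless, polylogarithmically many cover every angle, although the ratio of cell size to wall width diverges.

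The lower bound concerns resolved fields, not their values on a fixed coarse grid. It constrains the last hidden layer of a direct generator, whatever its depth or training.

Theorem 2 shows what is gained by building the geometry into the predictor. Linear combinations of stored solutions need at least $c\log^2(1/\epsilon)$ samples to cover the marginal regime. The extension $v^\sharp$ needs one, computed on a cell only $O(\log(1/\epsilon))$ wall widths across. In contrast to the ansatz of [7], it contains the true node and has a proved error that decreases exponentially as the sample cell grows.

The results have the following limits.

- Theorems 1 and 2 concern symmetric P states. For antiparallel stacking and heterobilayers we prove only Theorem 3, whose breakpoints and constants are not explicit.
- For exact minimizers over all angles, the exponent of $\log(1/\epsilon)$ is located only between 2 and 3. The loss arises because we do not exclude a continuum of optimal nodes.
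- The constants have not been evaluated, and no numerical tests are reported. We therefore make no comparison with [1] at a particular numerical tolerance.

## 5. Conclusions

We have determined how large a linear model of relaxation in parallel homobilayers must be. At marginal twist, the optimal dimension has order $\log(1/\epsilon)\log(\theta_{\max}/\theta_{\min})$, saturating at $\log^2(1/\epsilon)$. Over all angles it is $\log^2(1/\epsilon)$, up to a squared iterated logarithm. A single relaxed cell predicts all smaller angles with exponentially small excess energy. For every other stacking, interpolation from suitably chosen samples converges exponentially on compact ranges of angles.
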